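\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\cR}{{\cal R}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cT}{{\cal T}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill{\rule{5pt}{5pt}}\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Set-theoretical reflection equation:\\[1mm]
Reflection maps from pencils of conics}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Caudrelier, Cramp\'e and Zhang classified, by computer algebra, the reflection maps obtained by folding the quadrirational Yang-Baxter maps. We give a short proof by hand. On a pencil of conics, the reflection equation holds exactly when the lines joining a point to its image pass through a fixed centre, and either this centre is a base point or the map is an involution. The same argument shows that the folding ansatz and the degree bounds of the original classification can be removed.
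\end{abstract}

\section*{Introduction}

Yang-Baxter (YB) maps are the set-theoretical solutions of the Yang-Baxter equation \cite{Drin,Ves}. On $\CP^1\times\CP^1$, the quadrirational ones of subclass $[2:2]$ form ten families \cite{ABS,PSTV}. Integrability in the presence of a boundary is governed by the reflection equation \cite{Che,Sk}, whose set-theoretical version arose from vector solitons on the half-line \cite{CZ}. Its solutions, the reflection maps, have since been constructed from braces \cite{SVW} and from factorization problems \cite{LC}, and they have counterparts for quad equations \cite{CCZ2,CKZ,SZ}.

The main result of Caudrelier, Cramp\'e and Zhang \cite{CCZ} is a classification of reflection maps for the ten families. They solve a set of folding constraints within an ansatz with $19$ unknown coefficients, and then test each candidate in the reflection equation, using symbolic computation. Further, degenerate, solutions are obtained from the singular points. We know of no other proof of this classification, and a geometric explanation is asked for at the end of \cite{CCZ}.

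Here we replace both computations by an argument on the fixed points of M\"obius transformations. It treats all families, and the degenerate and nondegenerate solutions, at the same time. No candidate is ever substituted into the reflection equation, and the explicit formulas come from comparing the sum and the product of the roots of two quadratics. The argument also proves more: the list of \cite{CCZ} contains every reflection map which is M\"obius in the field, depends rationally on the parameter, and acts on the parameter by a nonconstant map other than the identity.

Several ingredients are borrowed. The model of a pencil of conics is due to Adler, Bobenko and Suris \cite{ABS}, and its involutions are Lax matrices in the sense of \cite{SV}. Folding and duality come from \cite{CCZ}. For quad equations, Caudrelier, van der Kamp and Zhang \cite{CKZ} used the dual of a boundary equation as the boundary matrix in a zero curvature condition, and Sun and Zhang \cite{SZ} based a classification on this duality. Our equation (\ref{K}) is the analogue of that condition for maps. That one component of the reflection equation implies the other is an observation of Smoktunowicz, Vendramin and Weston \cite[Theorem 1.8]{SVW}. The new step is the geometric solution of (\ref{K}) in Proposition \ref{criterion}.

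The first section sets up the reflection equation on a pencil of conics and proves this criterion. The second one solves the folding constraints and deduces the classification. We end with some questions that remain open.

\section{Set-theoretical reflection equation on a pencil of conics}

We work over $\mathbb C$. Identities are identities of rational maps, and points and parameters are generic unless stated otherwise.

\subsection{Yang-Baxter maps and conics}

The five $F$ families are the maps $\cR(a,b):(X,Y)\mapsto(U,V)=(f_{ab}(X,Y),g_{ab}(X,Y))$ of Table \ref{families}.

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|}
\hline
\text{Type}&f_{ab}(X,Y)&g_{ab}(X,Y)&P\\ \hline
F_I&aYP&bXP&\frac{(1-b)X+b-a+(a-1)Y}{b(1-a)X+(a-b)XY+a(b-1)Y}\\ \hline
F_{II}&YP/a&XP/b&\frac{aX-bY+b-a}{X-Y}\\ \hline
F_{III}&YP/a&XP/b&\frac{aX-bY}{X-Y}\\ \hline
F_{IV}&YP&XP&1+\frac{b-a}{X-Y}\\ \hline
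F_{V}&Y+P&X+P&\frac{a-b}{X-Y}\\ \hline
\end{array}
\]
\caption{The $F$ families of \cite{ABS}}\label{families}
\end{table}

Each has the following description \cite[Section 2]{ABS}. There is a pencil of conics $Q_a$ in $\CP^2$, with $X$ a projective coordinate on $Q_a$ and $Y$ one on $Q_b$, such that $U$ and $V$ are the second intersections of the line $XY$ with $Q_a$ and $Q_b$. Table \ref{pencils} makes this explicit. The line $w_0+pw_1-sw_2=0$ meets $Q_a$ in the two points with
\begin{equation}\label{vieta}
X+U=S_a\,,\qquad XU=\Pi_a\,,
\end{equation}
and Table \ref{families} expresses that $(X,U,a)$ and $(Y,V,b)$ give the same $(p,s)$. For instance, for $F_I$ this reads
\[
\frac{XU}{a}=\frac{YV}{b}\,,\qquad \frac{(X-1)(U-1)}{a-1}=\frac{(Y-1)(V-1)}{b-1}\,.
\]
The base points are the points common to all $Q_a$. The lines not of the above form are those through the base point $X=\infty$, which is $(1:0:0)$.

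\begin{table}[htb]
\[
\small\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|}
\hline
\text{Type}&Q_a&(w_0:w_1:w_2)&S_a&\Pi_a&\text{Base points}\\ \hline
F_I&w_1(w_0+w_1)=aw_2(w_2-w_0)&(X^2-a:a-aX:X-a)&ap+s&a(p+s-1)&\infty,0,1,a\\ \hline
F_{II}&w_0w_1=aw_2(w_2-w_1)&(aX(X-1):1:X)&1+s/a&p/a&\infty,0,1\\ \hline
F_{III}&w_0w_1=aw_2^2&(aX^2:1:X)&s/a&p/a&\infty,0\\ \hline
F_{IV}&w_0w_1=w_2^2-aw_1w_2&(X(X-a):1:X)&a+s&p&\infty,0\\ \hline
F_V&w_0w_1=w_2^2+aw_1^2&(X^2+a:1:X)&s&p+a&\infty\\ \hline
\end{array}
\]
\caption{The five pencils}\label{pencils}
\end{table}

A generic point of the plane lies on exactly one $Q_a$. We therefore identify the pair $(X,a)$ with a point of the plane, still written $X$. For a point $A$, let $I_A$ be the involution which, on each smooth conic not containing $A$, exchanges the two intersections with a line through $A$. Then
\[
\cR(X,Y)=(I_YX,\,I_XY)\,.
\]
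In particular $\cR^2=Id$ and $\cR_{21}=\cR_{12}=\cR$.

We use three elementary facts. Every nontrivial M\"obius involution of a smooth conic is $I_C$ for a point $C$ off the conic (Fr\'egier). The pencil cuts a generic line in the pairs of a M\"obius involution (Desargues). All but finitely many lines meet the generic conic of the pencil in two distinct points.

\begin{proposition}\label{lax}
Let a line $m$ meet a smooth conic $Q$ in distinct points $E,F$, and let $\lambda$ be a projective coordinate on $m$ with its zero at $E$ and its pole at $F$. For distinct $A,A'\in m\setminus\{E,F\}$, the fixed points of $I_{A'}I_A$ on $Q$ are $E$ and $F$, and its multiplier at $E$ is $\lambda(A')/\lambda(A)$. Consequently, if $(U,V)=\cR(X,Y)$, then on a generic conic of the pencil
\begin{equation}\label{refact}
I_UI_V=I_YI_X\,.
\end{equation}
\end{proposition}
\prf Take coordinates with $Q=\{(1:z:z^2)\}$ and $m=\{(1:0:-\lambda)\}$. The chord through $z$ and $\tilde z$ is $z\tilde z\,w_0-(z+\tilde z)w_1+w_2=0$. Hence $I_A(z)=\lambda(A)/z$ and $I_{A'}I_A(z)=z\,\lambda(A')/\lambda(A)$.

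For (\ref{refact}), take $m=XY$. The Desargues involution exchanges $E$ and $F$, so it has the form $\lambda\mapsto k/\lambda$. Thus $\lambda(X)\lambda(U)=\lambda(Y)\lambda(V)$, and the two sides have the same fixed points and the same multiplier.
\finprf

\subsection{Reflection maps and their duals}

\begin{definition}
A map $\cB:(X,a)\mapsto(h_a(X),\sigma(a))$ is a reflection map for $\cR$ if
\begin{equation}\label{RE}
\cB_1\cR_{21}\cB_2\cR_{12}=\cR_{21}\cB_2\cR_{12}\cB_1\,.
\end{equation}
We say that $\cB$ is of M\"obius type if $\sigma$ is a nonconstant rational function other than the identity, and $h_a$ is a M\"obius transformation with coefficients rational in $a$.
\end{definition}

Each factor in (\ref{RE}) uses the current values of the parameters, so (\ref{RE}) is the parametric reflection equation of \cite{CCZ}.

Let $\cB$ be of M\"obius type. We write $a'=\sigma(a)$ and $X'=\cB X$, and let $m_X$ be the line $XX'$. The \emph{dual} map $\cB^*$ sends $X\in Q_a$ to the second intersection of $m_X$ with $Q_{a'}$:
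\[
\cB^*X=I_X\cB X=g_{aa'}(X,h_a(X))\,.
\]
It is a rational map $Q_a\to Q_{a'}$, possibly constant.

\begin{proposition}\label{reduction}
Put $M_X=I_{X'}I_X$. A map $\cB$ of M\"obius type is a reflection map if and only if, for generic $X$ and $b$,
\begin{equation}\label{K}
\cB^*M_X=M_X\cB^*\qquad\text{as maps }Q_b\to Q_{b'}\,.
\end{equation}
\end{proposition}
\prf Put $\cT=\cR\cB_2\cR$, so that (\ref{RE}) reads $\cB_1\cT=\cT\cB_1$. Its second component is
\begin{equation}\label{second}
\pr_2\,\cT=\pr_2\,\cT\cB_1\,.
\end{equation}
For $Y\in Q_b$ and $(U,V)=\cR(X,Y)$, the definition of $\cB^*$ and (\ref{refact}) give
\[
\pr_2\,\cT(X,Y)=I_U\,\cB V=I_UI_V\,\cB^*V=I_Y\,I_X\cB^*I_X\,Y\,.
\]
So (\ref{second}) says that $I_X\cB^*I_X=I_{X'}\cB^*I_{X'}$, which is (\ref{K}).

It remains to see that (\ref{second}) implies (\ref{RE}). Exchanging the two factors in (\ref{second}) gives $\pr_1\cR\cB_1\cR\cB_2=\pr_1\cR\cB_1\cR$. Since $\cR^2=Id$,
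\[
\pr_1\cR\,(\cB_1\cT)=\pr_1\cR\cB_1=\pr_1\cR\,(\cT\cB_1)\,.
\]
A pair $(X,Y)$ is determined by $Y$ and $\pr_1\cR(X,Y)=I_YX$. Hence $\cB_1\cT=\cT\cB_1$.
\finprf

\subsection{A geometric criterion}

\begin{proposition}\label{criterion}
A map $\cB$ of M\"obius type is a reflection map if and only if all the lines $m_X$ pass through one point $C$, and either $C$ is a base point or $\cB^2=Id$.
\end{proposition}
\prf \emph{Equation (\ref{K}) forces the lines to be concurrent.} Let $m=m_X$. By Proposition \ref{lax}, the fixed points of $M_X$ on $Q_b$ and on $Q_{b'}$ are their intersections with $m$. Let $E\in m\cap Q_b$ not be a base point. By (\ref{K}), $\cB^*E$ is fixed by $M_X$, so it lies on $m$. Therefore $m_E=m$.

As $b$ varies, $E$ sweeps out $m$. So the rational map $X\mapsto m_X$ is constant along the generic line $m_X$, and these lines form an irreducible one-parameter family. Two of them can meet only at one of the finitely many points of indeterminacy of this map. Hence infinitely many of them, and so all of them, pass through one point $C$.

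\smallskip
We now assume that the lines $m_X$ pass through $C$, and decide when (\ref{K}) holds.

\smallskip
\emph{$C$ is a base point.} Then $\cB^*$ is constant, equal to $C$. Since $C\in m_X\cap Q_{b'}$ is fixed by $M_X$, equation (\ref{K}) holds.

\smallskip
\emph{$C$ is not a base point.} A generic line $m$ through $C$ is preserved by $\cB$ and contains no base point. It meets $Q_b$ in $E,F$ and $Q_{b'}$ in $E'=\cB E$, $F'=\cB F$, and these four points are distinct. Thus $\cB^*=\cB I_C$ is a M\"obius map $Q_b\to Q_{b'}$, sending $E$ to $F'$ and $F$ to $E'$. For $X\in m$, equation (\ref{K}) therefore says that the multiplier of $M_X$ at $E$ equals its multiplier at $F'$.

Let $\tau$ be the M\"obius involution of $m$ with $\tau E=E'$ and $\tau F=F'$, and let $\lambda$ be as in Proposition \ref{lax}. The coordinate $1/(\lambda\circ\tau)$ has its zero at $F'$ and its pole at $E'$. So (\ref{K}) becomes
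\[
\frac{\lambda(X')}{\lambda(X)}=\frac{\lambda(\tau X)}{\lambda(\tau X')}\,,
\qquad\text{that is,}\qquad
\lambda(X')\lambda(\tau X')=\lambda(X)\lambda(\tau X)\,.
\]
The function $\lambda\cdot(\lambda\circ\tau)$ has degree two and is invariant under $\tau$. As $X'\neq X$, equation (\ref{K}) is equivalent to $X'=\tau X$.

If (\ref{K}) holds, then $\cB|_m=\tau$, so $\cB^2=Id$. Conversely, if $\cB^2=Id$, then $\cB|_m$ is a birational, hence M\"obius, involution with $E\mapsto E'$ and $F\mapsto F'$. It is therefore equal to $\tau$, and (\ref{K}) holds.
\finprf

\section{Reflection maps for the ten quadrirational families}

\subsection{Symmetries}

Up to changes of coordinates and parameters, the five $H$ families have the form $\cR^\rho=\rho_1\cR\rho_2$. Here $\cR$ is an $F$ family and $\rho:(X,a)\mapsto(\rho_a(X),a)$ is an involutive symmetry of $\cR$ \cite[Section 4]{PSTV}. Since
\[
\cR^\rho_{21}\cB_2\cR^\rho_{12}=\rho_2\,\cT\rho_2
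\]
commutes with $\cB_1$ exactly when $\cT$ does, $\cR^\rho$ and $\cR$ have the same reflection maps, as noted in \cite{CCZ}. It is thus enough to treat the $F$ families.

We shall also use the substitutions
\begin{equation}\label{subst}
F_I:\ (X,a)\mapsto(1-X,1-a),\ \ (X,a)\mapsto(1/X,1/a)\,;\qquad F_{II}:\ (X,a)\mapsto(1-X,a)\,.
\end{equation}
By (\ref{vieta}) they act projectively on $(p,s)$, so they are collineations of the plane preserving the pencil.

\subsection{Method}

The folding constraints of \cite{CCZ} concern two maps $\Phi=(\varphi_a,\sigma)$ and $\cB=(h_a,\sigma)$ of M\"obius type. They read
\begin{equation}\label{fold}
h_a(X)=g_{a\sigma(a)}(X,\varphi_a(X))\,,\qquad \varphi_{\sigma(a)}\varphi_a=h_{\sigma(a)}h_a=Id\,,\qquad\sigma^2=Id\,.
\end{equation}
In other words, $\Phi$ and $\cB$ are involutions dual to each other. They define the same lines $m_X$, and their roles can be exchanged. We fix a generic $a$ and write $\varphi,h:Q_a\to Q_{a'}$.

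\begin{proposition}\label{centre}
The constraints (\ref{fold}) hold if and only if $\Phi^2=Id$ and, for generic $a$, there is a point $C_a\notin Q_a$ such that $h=\varphi I_{C_a}$ and
\begin{equation}\label{star}
\text{a line through $C_a$ which meets $Q_a$ in $X,U$ meets $Q_{a'}$ in $\varphi X,\varphi U$.}
\end{equation}
\end{proposition}
\prf Assume (\ref{fold}). Let $m_X$ meet $Q_a$ in $X,U$ and $Q_{a'}$ in $Y=\varphi X$, $V=hX$. Since $\Phi Y=X$, we have $m_Y=m_X$, so $\cB Y=U$ and $hU=Y$. Hence $\iota=h^{-1}\varphi:X\mapsto U$ is M\"obius, and $m_U=m_X$. It follows that $\iota U=X$ and $\varphi U=V$.

If $\iota$ were the identity, all the lines $m_X$ would be tangent to both conics, which have only finitely many common tangents. So $\iota=I_{C_a}$, and (\ref{star}) follows.

Conversely, (\ref{star}) gives $\Phi^*=\varphi I_{C_a}$ on $Q_a$. If $\Phi^2=Id$, then $\Phi^*$ sends $\varphi U$ back to $X$, so it is an involution.
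\finprf

\begin{proposition}\label{twopoints}
For $F_V$, the constraints (\ref{fold}) have no solution. For $F_{III}$ and $F_{IV}$, one of $\varphi,h$ fixes $0$ and $\infty$. For $F_I$ and $F_{II}$, one of $\varphi,h$ fixes two of the points $0,1,\infty$.
\end{proposition}
\prf The line $C_aX$ meets $Q_{a'}$ in $\varphi X$ and $hX$. A base point lies on both conics, so it is fixed by $\varphi$ or by $h$. This settles $F_I$ and $F_{II}$.

By (\ref{star}), the two tangents from $C_a$ to $Q_a$ are also tangent to $Q_{a'}$. A common tangent which avoids the base point $\infty$ satisfies $S_a^2=4\Pi_a$ and $S_{a'}^2=4\Pi_{a'}$. By Table \ref{pencils}, this system has no solution for $F_V$, and exactly one for $F_{III}$ and for $F_{IV}$. At most one common tangent passes through $\infty$, so $F_V$ is excluded. For $F_{III}$ and $F_{IV}$, one of the two tangents touches both conics at $\infty$. Then both maps fix $\infty$, and one of them also fixes $0$.
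\finprf

There are finitely many alternatives in Proposition \ref{twopoints}, so one of them holds identically in $a$.

\subsection{Classification}

Tables \ref{involutive} and \ref{degenerate} below are the two lists of solutions in \cite{CCZ}.

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{|c|c|c|c|c|}
\hline
\text{Row}&\text{Type}&\sigma(a)&\multicolumn{2}{c|}{\text{The dual maps }\varphi_a(X),\ h_a(X)\text{, in either order}}\\ \hline
1&F_I&\frac{\mu^2}{a}&\frac{\mu X}{a}&\frac{\mu((1+\mu)X-\mu-a)}{(a+\mu)X-(1+\mu)a}\\ \hline
2&F_I&\frac{a+\mu^2-1}{a-1}&\frac{(a+\mu^2-1)X}{(a-\mu-1)X+a\mu}&\frac{a+\mu-1-\mu X}{a-1}\\ \hline
3&F_I&\frac{1-a}{a(\mu^2-1)+1}&\frac{(a-1)X}{(a+\mu a-1)X-a\mu}&\frac{\mu a+1-a-\mu X}{a(\mu^2-1)+1}\\ \hline
4&F_{II}&\frac{\mu^2}{a}&\frac{a}{\mu}(X-1)+1&-\frac{aX}{\mu}\\ \hline
5&F_{II}&2\mu-a&\frac{X}{2X-1}&\frac{a-\mu-aX}{a-2\mu}\\ \hline
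6&F_{III}&\frac{\mu^2}{a}&\frac{aX}{\mu}&-\frac{aX}{\mu}\\ \hline
7&F_{IV}&2\mu-a&-X&X-a+\mu\\ \hline
\end{array}
\]
\caption{Involutive reflection maps. The constant $\mu$ is nonzero in rows 1--4 and 6.}\label{involutive}
\end{table}

\begin{table}[htb]
\[
\renewcommand{\arraystretch}{1.7}
\begin{array}{|c|c|c|c|c|}
\hline
\text{Type}&C=\infty&C=0&C=1&C=a'\\ \hline
F_I&\frac{a'(a-1)X}{a(X-1)+a'(a-X)}&\frac{a-X+a'(X-1)}{a-1}&\frac{a'}{a}X&X\\ \hline
F_{II}&X&\frac{a}{a'}(X-1)+1&\frac{a}{a'}X&\\ \hline
F_{III}&X&\frac{a}{a'}X&&\\ \hline
F_{IV}&X&X-a+a'&&\\ \hline
F_V&X&&&\\ \hline
\end{array}
\]
\caption{Degenerate reflection maps $h_a(X)=g_{aa'}(X,C)$, where $a'=\sigma(a)$ and $C$ is a base point, given by its coordinate on $Q_{a'}$}\label{degenerate}
\end{table}

\begin{theorem}\label{main}
Let $\cR$ be one of $F_I,\dots,F_V$.
\begin{enumerate}
\item Up to exchanging $\varphi_a$ and $h_a$, the solutions of (\ref{fold}) are the rows of Table \ref{involutive} and the pairs
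\begin{equation}\label{extra}
F_{II}:\ \ \frac{X}{2X-1}\,,\ \ \frac12+\frac{a}{\sigma(a)}\Big(X-\frac12\Big)\,;
\qquad F_{IV}:\ \ -X\,,\ \ X+\frac{\sigma(a)-a}{2}\,,
\end{equation}
where $\sigma$ is any nontrivial M\"obius involution. For $\sigma(a)=2\mu-a$ these are rows 5 and 7.
\item The reflection maps of M\"obius type are exactly the maps in either column of Table \ref{involutive} and the maps of Table \ref{degenerate}. The maps (\ref{extra}) are reflection maps only if $a+\sigma(a)$ is constant.
\item The maps of Table \ref{degenerate} satisfy (\ref{RE}) for an arbitrary function $\sigma$, wherever both sides are defined.
\end{enumerate}
\end{theorem}
\prf 1. By Propositions \ref{centre} and \ref{twopoints}, we must find the involutions $\Phi$ which fix two of the base points $0,1,\infty$ and satisfy (\ref{star}). The dual map is then $hX=\varphi U$.

\smallskip
\emph{$\varphi$ fixes $0$ and $\infty$.} Then $\varphi X=tX$, where $t(a)$ is rational and $t(a)t(a')=1$. Condition (\ref{star}) says that
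\[
\Pi_{a'}=t^2\,\Pi_a\,,\qquad S_{a'}=t\,S_a
\]
for the lines through $C_a$. The first equation determines $t^2$. We have $t\neq1$ because $a'\neq a$. The second equation is then linear in $(p,s)$ and defines $C_a$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&t^2&S_{a'}-tS_a&\text{lines through }C_a\\ \hline
F_I&a'/a&(t-1)(atp-s)&s=atp\\
F_{II}&a/a'&(1-t)(1-ts/a)&s=a/t\\
F_{III}&a/a'&t(t-1)s/a&s=0\\
F_{IV}&1&a+a'+2s&s=-(a+a')/2
\end{array}
\]
For $F_{IV}$, we get $t=-1$ and $X+U=(a-a')/2$. This is the second pair in (\ref{extra}).

In the other three cases $\sigma(a)/a$ is the square of a rational function, so $\sigma(a)=ca$ or $\sigma(a)=c/a$. If $\sigma(a)=ca$, then $t$ is constant, and $t(a)t(a')=1$ gives $c=1$, which is excluded. So $\sigma(a)=\mu^2/a$. Choosing the sign of $\mu$ and using (\ref{vieta}), we find
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{llll}
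F_I:&t=\mu/a\,,&s=\mu p\,,&(a+\mu)(XU+a)=a(1+\mu)(X+U)\,;\\
F_{II}:&t=-a/\mu\,,&s=-\mu\,,&X+U=1-\mu/a\,;\\
F_{III}:&t=a/\mu\,,&s=0\,,&X+U=0\,.
\end{array}
\]
With $hX=tU$, these are rows 1, 4 and 6.

\smallskip
\emph{Other pairs for $F_I$.} The first substitution in (\ref{subst}) takes the pair $\{0,\infty\}$ to $\{1,\infty\}$ and row 1 to row 2. The second takes $\{1,\infty\}$ to $\{0,1\}$ and row 2 to row 3, with $\mu$ replaced by $-\mu$.

\smallskip
\emph{Other pairs for $F_{II}$.} The substitution $X\mapsto1-X$ takes $\{0,\infty\}$ to $\{1,\infty\}$. It takes row 4 to itself, with $\mu$ replaced by $-\mu$ and the two maps exchanged.

If $\varphi$ fixes $0$ and $1$, it multiplies $X/(X-1)$ by some $t$. On any line,
\[
\frac{XU}{(X-1)(U-1)}=\frac{p}{p-s}
\]
is the same for all conics, so $t^2=1$. The value $t=1$ is impossible because $\Pi_{a'}\neq\Pi_a$. So $t=-1$ and $\varphi X=X/(2X-1)$. The remaining condition in (\ref{star}) is $\varphi(X)\varphi(U)=\Pi_{a'}$, that is,
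\[
(2X-1)(2U-1)=a'/a\,,\qquad\text{or}\qquad 4p-2s=a+a'\,.
\]
This is the first pair in (\ref{extra}).

In every case the relation found between $X$ and $U$ is a M\"obius involution, so $C_a\notin Q_a$, and the conditions obtained are also sufficient for (\ref{star}).

\medskip
2. We apply Proposition \ref{criterion}. If $C$ is a base point, then $\cB$ is the projection from $C$, namely $h_a(X)=g_{aa'}(X,C)$. These are the maps of Table \ref{degenerate}, and all of them are reflection maps.

The other reflection maps are the involutions whose lines $m_X$ pass through a fixed point which is not a base point. By Proposition \ref{centre}, they are the solutions of (\ref{fold}) for which $C_a$ is independent of $a$. The equations for $C_a$ found above show that this holds in rows 1, 4 and 6, and hence in rows 2 and 3. For (\ref{extra}), it holds exactly when $a+a'$ is constant.

\medskip
3. For an entry of Table \ref{degenerate}, equation (\ref{RE}) is an identity between rational functions of $X,Y,a,a',b,b'$. It holds for every M\"obius map $\sigma\neq Id$ by part 2, and such maps realize generic values of $(a,a',b,b')$. So it holds with these four parameters independent.
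\finprf

To recover the statement of \cite{CCZ}, we restrict the coefficients of $\varphi_a$ and $h_a$ to be polynomials of degree at most one in $a$. All of Table \ref{involutive} satisfies this restriction. In (\ref{extra}), it forces $\sigma(a)=2\mu-a$ for $F_{IV}$. For $F_{II}$, it requires $a/\sigma(a)$ to have degree at most one, so $\sigma$ fixes $\infty$ or $0$. Thus exactly one family in the ansatz solves the constraints but not the reflection equation: the $F_{II}$ pair with
\[
\sigma(a)=\frac{a}{ca-1}\,,\qquad c\neq0\,.
\]
A single exception is indeed reported in the arXiv version of \cite{CCZ}, without a formula. It is attributed there to $F_I$, whereas Theorem \ref{main} places it in $F_{II}$.

The dual of a degenerate reflection map is the constant map onto its base point $C$. This is the pairing recorded in the degenerate table of \cite{CCZ}. It should be read as a statement about the first relation in (\ref{fold}) only, since a constant map need not solve (\ref{RE}). For example, for $F_V$ and $h_a\equiv\infty$, the two sides of (\ref{RE}) have second components $Y+(a-b)/(X-Y)$ and $Y$.

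\section*{Conclusions and perspectives}

The reflection maps of M\"obius type for the quadrirational YB maps are the projections from a base point, together with the involutions which preserve the pencil of conics and each line through a point. This explains the main features of the tables in \cite{CCZ}. Dual solutions come from the two intersections of a line with a conic. The degenerate solutions allow any $\sigma$ because their dual is constant. There is no nondegenerate solution for $F_V$ because its conics have only one common tangent.

We have not classified the maps with $\sigma=Id$ and $h_a\neq Id$, for which our definition of the dual degenerates, nor those for which $h_a$ has higher degree. Both lie outside the ansatz of \cite{CCZ} as well. It would also be interesting to know whether the boundary equations of \cite{SZ} admit a similar criterion.

\begin{thebibliography}{99}

\bibitem{Drin} V.G.Drinfeld,
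\textsl{On some unsolved problems in quantum group theory,}
Lecture Notes in Math. \textbf{1510} (Springer, 1992) 1.

\bibitem{Ves} A.P.Veselov,
\textsl{Yang-Baxter maps and integrable dynamics,}
Phys.Lett. \textbf{A314} (2003) 214 and \texttt{arXiv:math/0205335}.

\bibitem{ABS} V.E.Adler, A.I.Bobenko and Yu.B.Suris,
\textsl{Geometry of Yang-Baxter maps: pencils of conics and quadrirational mappings,}
Commun.Anal.Geom. \textbf{12} (2004) 967 and \texttt{arXiv:math/0307009}.

\bibitem{PSTV} V.G.Papageorgiou, Yu.B.Suris, A.G.Tongas and A.P.Veselov,
\textsl{On quadrirational Yang-Baxter maps,}
SIGMA \textbf{6} (2010) 033 and \texttt{arXiv:0911.2895}.

\bibitem{Che} I.V.Cherednik,
\textsl{Factorizing particles on a half line and root systems,}
Theor.Math.Phys. \textbf{61} (1984) 977.

\bibitem{Sk} E.K.Sklyanin,
\textsl{Boundary conditions for integrable quantum systems,}
J.Phys. \textbf{A21} (1988) 2375.

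\bibitem{CZ} V.Caudrelier and Q.C.Zhang,
\textsl{Yang-Baxter and reflection maps from vector solitons with a boundary,}
Nonlinearity \textbf{27} (2014) 1081 and \texttt{arXiv:1205.1133}.

\bibitem{SVW} A.Smoktunowicz, L.Vendramin and R.Weston,
\textsl{Combinatorial solutions to the reflection equation,}
\texttt{arXiv:1810.03341}.

\bibitem{LC} L.-C.Li and V.Caudrelier,
\textsl{Reflection maps associated with involutions and factorization problems, and their Poisson geometry,}
\texttt{arXiv:2312.05164}.

\bibitem{CCZ2} V.Caudrelier, N.Cramp\'e and Q.C.Zhang,
\textsl{Integrable boundary for quad-graph systems: three-dimensional boundary consistency,}
SIGMA \textbf{10} (2014) 014 and \texttt{arXiv:1307.4023}.

\bibitem{CKZ} V.Caudrelier, P.H.van der Kamp and C.Zhang,
\textsl{Integrable boundary conditions for quad equations, open boundary reductions and integrable mappings,}
\texttt{arXiv:2009.00412}.

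\bibitem{SZ} P.Sun and C.Zhang,
\textsl{Classification of integrable boundary equations for integrable quad-graph systems,}
\texttt{arXiv:2111.14073}.

\bibitem{CCZ} V.Caudrelier, N.Cramp\'e and Q.C.Zhang,
\textsl{Set-theoretical reflection equation: classification of reflection maps,}
J.Phys. \textbf{A46} (2013) 095203 and \texttt{arXiv:1210.5107}.

\bibitem{SV} Yu.B.Suris and A.P.Veselov,
\textsl{Lax matrices for Yang-Baxter maps,}
J.Nonlin.Math.Phys. \textbf{10} (2003) 223 and \texttt{arXiv:math/0304122}.

\end{thebibliography}
\end{document}
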